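# Graphical Cake Cutting with Separation: Linear Maximin Guarantees for Minor-Free Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the division of a network into connected pieces that must be kept at a prescribed distance from one another. We show that on every planar network, $n$ agents with additive valuations can all receive their 1-out-of-$O(n)$ maximin shares, whatever the size of the network, its edge lengths, and the required distance. The same holds for every class of graphs that excludes a minor, whereas no other class admits any bound in terms of $n$, even for two agents. For arbitrary monotone valuations, the dividing line is bounded treewidth. As a consequence, we obtain a linear guarantee for dividing land of arbitrary shape into separated connected plots.

## 1 Introduction

Cake cutting asks how to share a divisible resource among agents who value its parts differently. Bei and Suksompong [2021] let the cake be a graph, so that the resource can be a road network. Elkind, Segal-Halevi, and Suksompong [2021] added to this model the requirement that different agents' pieces be at distance at least $s$. No approximation of proportionality survives this requirement, so they used the *1-out-of-$k$ maximin share* [Budish, 2011]. This is the largest value that an agent can secure by marking $k$ separated connected pieces and taking the worst one. The goal is to give all $n$ agents this value with $k$ as small as possible.

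Elkind et al. proved that $k=n$ works for forests. For a general graph whose edges have length at least $s$, they obtained $k=n+\mathrm{FvsNum}(G)$, where $\mathrm{FvsNum}(G)$ is the number of vertices that must be deleted to destroy all cycles. For a street grid, this number is a constant fraction of the number of junctions, so the guarantee deteriorates as the city grows. This leaves a basic question: which networks admit a guarantee that depends only on the number of agents, and are planar networks among them?

### 1.1 Our Contributions

We answer this question for all classes of graphs.

**Main Theorem.** *Let $\mathcal G$ be a class of graphs, with arbitrary edge lengths and arbitrary separation $s>0$.*

*(a) Suppose valuations are additive. If $\mathcal G$ excludes some minor, then the 1-out-of-$O(n)$ maximin share can be guaranteed. Otherwise, no finite $k$ works even for two agents.*

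*(b) Suppose valuations are arbitrary monotone functions. If $\mathcal G$ has bounded treewidth, then the 1-out-of-$O(n)$ maximin share can be guaranteed. Otherwise, no finite $k$ works even for two agents.*

The hidden constants depend only on $\mathcal G$. The allocation has exactly the separation used in the benchmark, and every agent receives the full benchmark value. Since $k\ge n$ is always necessary, the order of growth is optimal.

We start in Section 3 with part (b), which is the easier one. Section 4 proves part (a), our main result. It covers planar networks, as well as networks with a bounded number of overpasses. To our knowledge, no bound independent of the size of the graph was previously known for planar graphs with separation. Section 4.3 extends the result to land of arbitrary shape and to indivisible goods.

The allocations of Elkind et al. give each agent a piece containing one part of her own maximin partition. This cannot work on a grid, where one agent's parts may be the rows and another's the columns. We instead cut each agent's parts into fragments and join fragments of different parts by new connecting paths. All agents do this according to one common decomposition of the graph, which ensures that their new pieces rarely cross.

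### 1.2 Additional Related Work

Separation constraints were introduced for intervals and cycles by Elkind et al. [2022]. For land, Elkind et al. [2023] obtained linear bounds when plots are fat rectangles, and an exponential bound when the land and plots are arbitrary axis-aligned rectangles. For graphical cakes *without* separation, Bei, Hummel, and Suksompong [2026] recently proved the bound $n+(n-1)\mathrm{tw}(G)$ for monotone valuations. Theorem 3.2 is a counterpart with separation, with a weaker dependence on treewidth. Neither bound is independent of the size of a planar graph.

Packing far-apart paths is a theme of coarse graph theory [Distel et al., 2026; Liu, 2026; Blažej et al., 2026]. Those works compare packing with covering for a single family of subgraphs, whereas we must serve $n$ different valuations at once.

We borrow several techniques. Lemma 3.3 combines the sampling method of Clarkson and Shor [1989] with the contraction of Voronoi cells, much as Bousquet et al. [2021] do for balls. Section 4.2 uses the structure theorem of Robertson and Seymour [2003] and tree–cotree decompositions [Eppstein, 2003]. Its recursion adapts the cutting of discs along breadth-first paths by Pilipczuk and Siebertz [2021] and Dujmović et al. [2020]. Keeping such paths apart by buffers is an idea found in Chang et al. [2024].

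## 2 Preliminaries

The agents are $[n]=\{1,\dots,n\}$. The cake is a finite simple graph $G$ with positive edge lengths, viewed as a metric space with shortest-path distance $\mathrm{dist}$. A *piece* is a closed connected subset of the cake, possibly empty. Agent $i$ has a nonnegative, monotone, continuous valuation $v_i$.

Fix $s>0$. Two sets are *close* if their distance is less than $s$, and a family is *$s$-separated* if no two members are close. An *allocation* is an $s$-separated list of pieces $(A_1,\dots,A_n)$.

**Definition 2.1.** The *1-out-of-$k$ maximin share* of agent $i$ is $\mathrm{MMS}_i^k=\max\min_j v_i(P_j)$, where the maximum is over $s$-separated families of pieces $P_1,\dots,P_k$.

The maximum is attained [Elkind et al., 2021]. We fix a maximizing family for each agent and call its members her *parts*. Agents whose share is zero get the empty piece and are ignored. After subdividing edges, we may assume that all parts are subgraphs. Subdividing does not increase treewidth, and it creates no $K_h$ minor for $h\ge5$.

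A *ball* is always a set $B(z)=\{x:\mathrm{dist}(x,z)<s/2\}$, where $z$ is any point of the cake. We write $B(Z)=\bigcup_{z\in Z}B(z)$. **A ball meets at most one part of each agent.**

We say that $G$ has *density at most $d$*, for an integer $d\ge1$, if every simple minor of $G$ with $x$ vertices has at most $dx$ edges. Graphs of treewidth $w\ge 1$ have density at most $w$. The density of $K_h$-minor-free graphs is bounded in terms of $h$ [Mader, 1967].

## 3 Monotone Valuations

We first observe that large treewidth rules out any guarantee.

**Proposition 3.1.** *Let $\mathcal G$ have unbounded treewidth. For every $k$, there is an instance on a graph in $\mathcal G$ with two monotone valuations such that both 1-out-of-$k$ shares are positive, but no allocation gives both agents positive value.*

*Proof.* By the grid theorem [Robertson and Seymour, 1986], some graph in $\mathcal G$ contains a large subdivided wall. It therefore contains $k$ disjoint paths (rows) and $k$ disjoint paths (columns) such that every row shares an edge with every column. Use unit lengths and $s=1$. Let
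$$v_1(X)=\max_{\text{rows }R}\ \max\{0,\ \tfrac13-\mathrm{length}(R\setminus X)\},$$
and define $v_2$ likewise with columns. Both shares are positive. If both agents get positive value, then each holds more than $2/3$ of a common edge, which is impossible. ∎

**Theorem 3.2.** *If $G$ has treewidth at most $w\ge1$, then for arbitrary monotone valuations there is an allocation giving each agent $i$ at least $\mathrm{MMS}_i^k$, where $k=64w(4w+5)n$.*

The proof rests on a selection lemma that we use again in Section 4. Call an indexed family of connected subgraphs *$(p,q)$-thin* if every ball meets at most $p$ members, and its intersection graph has an orientation with out-degrees at most $q$. The second condition concerns only members that actually intersect. The point of the lemma is that this also controls members that are merely close.

**Lemma 3.3.** *Let $G$ have density at most $d$. Let $\mathcal F_1,\dots,\mathcal F_n$ be families of $L$ connected subgraphs each, such that any two of them together form a $(p,q)$-thin family. If $L\ge64d(p+2q+1)n$, then there are $s$-separated subgraphs $A_1\in\mathcal F_1,\dots,A_n\in\mathcal F_n$.*

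*Proof.* Put $u=p+2q+1$. We first count the close pairs among the $2L$ members of two families. At most $2qL$ pairs intersect.

Sample each member independently with probability $1/u$. *Keep* a sampled member if none of its out-neighbors is sampled. The kept members are pairwise disjoint. Assign every vertex at finite distance from them to a nearest one, breaking ties by a fixed order. The resulting classes are connected. Contracting them gives a minor of $G$ whose expected number of edges is at most $2dL/u$.

Let $X,X'$ be disjoint and close. Take a shortest path between them, of length $2\ell<s$, with midpoint $z$. With probability at least $u^{-2}(1-1/u)^{p+2q}\ge1/(3u^2)$, both are kept and no other member meeting $B(z)$ is sampled. In that event, a vertex $v$ of the path is within $\ell-\mathrm{dist}(v,z)$ of $X\cup X'$, and at distance at least $s/2-\mathrm{dist}(v,z)$ from every other kept member. So the path stays in the classes of $X$ and $X'$, and these classes are adjacent.

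Hence there are at most $6duL$ disjoint close pairs, and at most $8duL$ close pairs in total.

Now join any two close members of different families by an edge. In each family, at least half of the members have degree at most $16dun$; delete the others. A graph of maximum degree at most $\Delta$ whose vertices are partitioned into classes of size at least $2\Delta$ has an independent set meeting every class [Haxell, 2001]. Since $L/2\ge32dun$, the lemma follows. ∎

*Proof of Theorem 3.2.* Consider the parts of two agents. A ball meets at most two of them. A bag of a tree decomposition of width $w$ meets at most $2w+2$ of them. Their intersection graph therefore has treewidth at most $2w+1$, and so has an orientation with out-degrees at most $2w+1$. Apply Lemma 3.3 with $d=w$, $p=2$, and $q=2w+1$. ∎

## 4 Additive Valuations

For additive valuations, the obstruction is a large clique minor.

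**Proposition 4.1.** *Let $\mathcal G$ exclude no minor. For every $k$, there is an instance on a graph in $\mathcal G$ with two additive valuations such that both 1-out-of-$k$ shares are positive, but no allocation gives both agents positive value.*

*Proof.* Take a graph with a $K_{4k}$ minor and merge its branch sets in pairs. This gives $2k$ disjoint, pairwise adjacent, connected subgraphs, each containing an edge. Color $k$ of them red and $k$ blue. Give length $\varepsilon$ to edges inside these subgraphs, length $2s/3$ to red–blue edges, and length $s$ to all other edges.

Agent 1 spreads her value uniformly over the red subgraphs, and agent 2 over the blue ones. Each color class is $s$-separated, so both shares are positive. For small $\varepsilon$, however, every red point is close to every blue point. ∎

Our main result is the converse.

**Theorem 4.2.** *For every $h\ge5$ there is an integer $\gamma_h$ such that the following holds. If $G$ has no $K_h$ minor and the valuations are additive, then there is an allocation giving each agent $i$ at least $\mathrm{MMS}_i^{\gamma_hn}$.*

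It follows from the next statement by setting $\omega_i(e)=v_i(e)/\mathrm{MMS}_i^{\gamma_hn}$.

**Theorem 4.3.** *Let $G$ have no $K_h$ minor, and let $N=\gamma_hn$. Suppose each agent $i$ has nonnegative edge weights $\omega_i$ and an $s$-separated family of $N$ connected subgraphs (her parts), each of $\omega_i$-weight at least $1$. Let $U$ be the union of all agents' parts. Then there are $s$-separated connected subgraphs $A_1,\dots,A_n\subseteq U$ with $\omega_i(A_i)\ge1$.*

Distances are always measured in $G$, not in $U$. From now on, constants hidden in $O(\cdot)$ depend only on $h$.

### 4.1 Cutting Minor-Free Graphs

Let $T$ be a rooted tree in which each node has at most two children, and place the edges of $U$ at distinct leaves. A *marking* is a set of nodes that includes the root. Grouping the nodes by their nearest marked ancestor, where a node counts as its own ancestor, divides $T$ into subtrees called *cells*. An edge of $U$ belongs to the cell containing its leaf.

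The following lemma provides one tree that all agents can use. However the tree is marked, the boundaries between cells are covered by a few balls and a few connected subgraphs.

**Lemma 4.4.** *There is an integer $c=c(h)$ such that, for every $K_h$-minor-free $G$ and every subgraph $U$, some tree $T$ as above has the following property. For each marking, every cell $C$ can be given a set $Z_C\subseteq V(G)$ and a family of* connectors*, which are connected subgraphs of $U$ with at least one edge, so that:*

*(a) If the marking has $m$ cells, then the sizes of all sets $Z_C$ and the numbers of connectors of all cells sum to at most $cm$.*

*(b) Every ball meets at most $c$ connectors of the marking, counted over all cells.*

*(c) If edges $e\in C$ and $e'\notin C$ of $U$ share a vertex $v$ and both avoid $B(Z_C)$, then $v$ lies on a connector of $C$.*

*(d) Let $C,C'$ be cells of the same marking or of different markings. If a connector $\beta$ of $C$ intersects a connector $\beta'$ of $C'$, then $\beta'$ meets $Z_C$ or $\beta$ meets $Z_{C'}$.*

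We prove the lemma in Section 4.2. First we show how it yields the theorem.

*Proof of Theorem 4.3.* By lowering weights, we may assume that each part of agent $i$ has $\omega_i$-weight exactly $1$, and that $\omega_i$ vanishes outside her parts. Let $d=O(1)$ bound the density of $K_h$-minor-free graphs. Put $\kappa=512c$, and assume $N\ge\kappa$.

Each agent chooses her own marking. Working upward from the leaves, she marks a node whenever the weight below it that is not yet in a cell reaches $\kappa$. She also marks the root. Her cells have weight less than $2\kappa$, and their number $m$ is at most $2N/\kappa$.

Call a cell $C$ *simple* if $|Z_C|$ plus its number of connectors is at most $16c$. By (a), the cells that are not simple have total weight at most $2\kappa m/16\le N/4$. The agent discards every part that meets $B(Z_C)$ for one of her cells $C$. This discards at most $cm\le N/4$ parts.

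A *fragment* of a simple cell $C$ is a component of the graph formed by the edges that a remaining part has in $C$. The agent's fragments have total weight at least $N/2$. By (c), every fragment either is a whole part or meets a connector of its cell.

For simple cells $C,C'$ of any agents, draw an arrow $C\to C'$ if some connector of $C$ has all its edges in $C'$, or if some connector of $C'$ meets $B(Z_C)$. By (b), a cell has arrows to at most $q:=16c+16c^2$ cells of each agent.

**Claim 1.** *If a connector $\beta$ of $C$ meets a connector or a fragment of $C'$, then $C\to C'$ or $C'\to C$.*

*Proof.* Suppose there is no arrow. By (d), $\beta$ meets no connector of $C'$. So it shares a vertex with a fragment edge $e'\in C'$, which avoids $B(Z_{C'})$. Since there is no arrow, $\beta$ also avoids $B(Z_{C'})$ and has an edge outside $C'$. As $\beta$ is connected, some vertex of $\beta$ is incident with two edges of $\beta\cup e'$, exactly one of which is in $C'$. By (c), this vertex lies on a connector of $C'$, a contradiction. ∎

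**Claim 2.** *Each agent has at least $N/(256c\kappa)$ connected subgraphs of weight at least $1$, called* candidates*, with the following properties. They belong to distinct simple cells. Each is a union of fragments of its cell and at most one connector of that cell. Every ball meets at most $p=O(1)$ of them.*

*Proof.* If at least $N/4$ fragments are whole parts, choose one such part from each cell that contains one. This gives at least $N/(8\kappa)$ candidates, and a ball meets at most one of them.

Otherwise, the fragments that meet a connector of their cell have total weight at least $N/4$. In each cell with such fragments, choose the connector that meets the largest weight of them. Call it the cell's *spine*, and call the cell's fragments that meet it *attached*. The attached fragments have total weight at least $N/(64c)$.

Put $u=q+c+1$ and $D=c+6du$. Call a part $P$ *crowded* if some ball $B(z_P)$ meets attached fragments of $P$ in at least $D$ cells. We show that the number $b$ of crowded parts is at most $m$.

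Sample each cell that has a spine independently with probability $1/u$. Keep a sampled cell if it has no arrow to another sampled cell. By Claim 1, the spine of a kept cell avoids the spines and fragments of all other kept cells.

For a crowded $P$, at least $D-c$ of its $D$ cells have spines that miss $B(z_P)$. For such a cell $C$, call $(P,C)$ *successful* if $C$ is kept and no cell whose spine meets $B(z_P)$ is sampled. This has probability at least $u^{-1}(1-1/u)^{q+c}\ge1/(3u)$. Some outcome therefore has at least $b(D-c)/(3u)=2db$ successful pairs.

For each successful pair, follow a shortest path from $z_P$ to a point of $B(z_P)$ in an attached fragment of $P$ in $C$. Then continue inside that fragment until reaching the spine of $C$. This route meets the kept spines only at its last point. All its points are at distance less than $s/2$ from $P$, so routes for different parts are disjoint.

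Subdivide $G$ where necessary. Contract each kept spine. For each $P$, contract the union of its routes without their last vertices. We obtain a simple minor with at most $m+b$ vertices and at least $2db$ edges. Hence $2db\le d(m+b)$, that is, $b\le m$.

Delete the fragments of crowded parts. Then discard every cell whose remaining attached weight is less than $1$. The attached weight that is left is at least
$$\frac N{64c}-2m\ \ge\ \frac N{128c},$$
so at least $N/(256c\kappa)$ cells are left. In each, take the spine together with its remaining attached fragments. A ball meets at most $c$ spines and at most one part, so it meets at most $p:=c+D$ candidates. ∎

It remains to show that the candidates of any two agents form a thin family. Suppose distinct candidates, with cells $C$ and $C'$, share a vertex $v$. If $v$ lies on a connector of either cell, orient the pair along an arrow given by Claim 1. Otherwise, $v$ is incident with fragment edges $e\in C$ and $e'\in C'$ of the two candidates. By (c), one of the following holds.

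* The edge $e'$ meets $B(Z_C)$. Orient the pair from $C$ to $C'$. For a given $C$, this applies to at most $16cp$ candidates of each agent.
* The edge $e'$ belongs to $C$. Then $C$ and $C'$ are overlapping subtrees, so the top node of one lies in the other. Orient the pair from the former to the latter. A given top node lies in only one cell of each agent.

The family is thus $(2p,\,2(q+16cp+1))$-thin. For sufficiently large $\gamma_h$, Claim 2 and Lemma 3.3 complete the proof. ∎

### 4.2 Building the Common Tree

We now prove Lemma 4.4. The idea is to cut a surface repeatedly along paths that lead away from all previous cuts. Near the previous cuts, such a path is covered by a few balls. The rest of it is far from them, and supplies the connectors.

#### Reduction to surfaces

In a tree decomposition $(V_t)$, the *torso* of $t$ is obtained from $G[V_t]$ by making $V_t\cap V_{t'}$ a clique for every neighbor $t'$ of $t$. We use the following form of the structure theorem.

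**Theorem 4.5** (Robertson and Seymour [2003]; Diestel et al. [2012, Theorem 4]). *There is $\alpha=\alpha(h)$ such that every $K_h$-minor-free graph has a rooted tree decomposition $(V_t)$ as follows. Each $t$ has a set $Q_t\subseteq V_t$ of at most $\alpha$ vertices, which contains the intersection of $V_t$ with its parent's bag. The torso of $t$ minus $Q_t$ is the union of a graph $G_0$ and at most $\alpha$ pairwise disjoint graphs $G_j$, $j\ge1$, called* vortices*, where:*

*(i) $G_0$ is embedded in a closed connected surface $\Sigma$ of Euler genus at most $\alpha$.*

*(ii) There are disjoint closed discs $D_j\subseteq\Sigma$. The disc $D_j$ meets $G_0$ exactly in the vertices $w_1,\dots,w_\ell$ of $G_0\cap G_j$, which lie on its boundary in this order. The vortex $G_j$ has a path decomposition $X_1,\dots,X_\ell$ with $w_k\in X_k$ and $|X_k|\le\alpha$.*

*(iii) For each child $t'$ of $t$, the set $(V_t\cap V_{t'})\setminus Q_t$ lies in a vortex bag $X_k$, in a vertex or edge of $G_0$, or in a triangle of $G_0$ that bounds a disc face containing no $D_j$.*

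The cited statement asks only that the triangles in (iii) bound faces. Only $O(1)$ such faces fail to be discs or contain some $D_j$, and we move their corners into $Q_t$. If this removes a vertex $w_k$, we merge its bag with a neighboring one. A vortex that loses all its vertices $w_k$ has bounded size and is moved into $Q_t$ entirely. We have also shrunk the discs to make them disjoint.

Let $G^t$ be the subgraph induced by the bags of $t$ and its descendants. Any path leaving $G^t-Q_t$ passes through $Q_t$. Let $U_t$ be the subgraph of $U$ induced by its vertices in $G^t$ outside $B(Q_t)$. It follows that $U_{t'}\subseteq U_t-V_t$ for each child $t'$, and that:

$(*)$ If an edge of $U$ avoids $B(Q_t)$ and has an end in a component $Y$ of $U_t$, then it belongs to $Y$.

Fix $t$ and a component $Y$ of $U_t$ that meets $V_t$. A *bridge* is either an edge of $Y$ with both ends in $V_t$, or a component of $Y-V_t$ together with the edges of $Y$ joining it to $V_t$. Its *attachments* are its vertices in $V_t$. These are pairwise adjacent in the torso.

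Turn the boundary of each $D_j$ into a cycle, called a *ring*, by inserting two new vertices after each $w_k$. The *skeleton* $S$ of $Y$ consists of:

* the vertices of $Y$ in $G_0$;
* the edges of $G_0$ whose ends are attachments of a common bridge;
* the rings of the vortices that meet $Y$.

Since $Y$ is connected, so is $S$. Call a face of $S$ *bad* if its boundary is disconnected. There are at most $\alpha$ bad faces. Indeed, draw in each of them a closed curve parallel to one boundary walk. Because $S$ is connected, these disjoint curves together do not separate $\Sigma$.

Extend $G_0$ and all rings to a triangulation of $\Sigma$ by adding vertices and edges inside faces, leaving the triangles from (iii) untouched. Whenever an edge outside $S$ has both ends in $S$, subdivide it and join the new vertex to the two opposite corners. Call the result $H$.

The triangles in a face of $S$ are linked across edges outside $S$, and each such edge now has an end outside $S$. Hence any two vertices of $H$ on a common closed face of $S$ are joined by a path with no inner vertex in $S$.

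Give each edge $xy$ of $G_0$ the *$H$-length* $\mathrm{dist}(x,y)$, split evenly if the edge was subdivided. All other edges of $H$ have infinite $H$-length.

#### Levels

Fix a vertex $o$ of $G_0$, the same for all $Y$. Let $L_0\subseteq V(H)$ contain $o$ and all vertices in the discs $D_j$. Define inductively:

* $L_k'$, the set of vertices within $H$-length at most $s$ of $L_k$;
* $L_{k+1}$, the set of vertices reachable from $L_k'$ by a path with no inner vertex in $S$.

The *level* of $v$ is the least $k$ with $v\in L_k$. By construction:

**(L1)** Two vertices have levels differing by at most $1$ if they are joined by a path of $H$-length at most $s$, or if they lie on a common closed face of $S$. The latter includes vertices adjacent in $H$ or in $G_0$.

Grow a spanning forest rooted at $L_0$ in the same stages. Attach $L_k'\setminus L_k$ by shortest paths, and attach $L_{k+1}\setminus L_k'$ by a search that does not continue from newly reached vertices of $S$.

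**(L2)** Levels do not increase along a forest path toward its root. The vertices of $Y$ at any one level on this path are covered by four balls centered at vertices of $G$.

To see this, note that at level $k+1$, at most one of these vertices lies outside $L_k'$. The others lie on a path of $H$-length at most $s$, so three balls cover them. At level $0$ the path has only its root.

#### Regions

From now on, a *triangle* is a face of $H$ outside the discs $D_j$. We cut along edges of $H$ in rounds, producing open discs called *regions*, which we identify with their sets of triangles. Each round has its own levels and forest. The cut edges are partitioned into paths called *lines*. Each round creates $O(1)$ lines, and each line is a path on a ring, a single edge, or a subpath of a root path in that round's forest. An *arc* is a subpath of a line.

In the first round, $L_0$ consists of $o$ and the vertices in the discs. The triangles are connected to one another across non-forest edges; choose a spanning tree of this dual graph. By Euler's formula, only $O(1)$ edges outside the discs belong to neither the forest nor the dual tree. Cut along these edges, the root paths of their ends, the rings, and the point $o$. Outside the discs $D_j$, what remains is a single open disc. This is the first region, and its boundary walk consists of $O(1)$ arcs.

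Now let $R$ be a region with at least two triangles, whose boundary walk has $k$ arcs. We split it in a new round, with $L_0$ the set of all vertices outside the open disc $R$.

Removing the new forest from $R$ leaves an open disc with no vertices inside. So the triangles of $R$, adjacent across the remaining inner edges, form a tree of maximum degree three. For each arc, put a token on the triangle along its first edge. No triangle gets more than three tokens. Taking a weighted centroid and its heaviest branch gives a tree edge with at most $2k/3+1$ tokens on either side.

Cut along the corresponding edge of $H$ and the root paths of its ends, which may merge. This creates at most four lines and splits $R$ into two regions. The boundary walk of each consists of a subwalk of the old one and at most five new arcs. It therefore has at most $2k/3+7\le\max(k,21)$ arcs.

The regions thus form a binary tree whose leaves are the triangles. For a set $\Delta$ of triangles, let $\partial\Delta$ be the set of edges lying in exactly one of them. We have shown:

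**(R)** For every region $R$, the set $\partial R$ is the symmetric difference of $O(1)$ arcs.

#### Sleeves

Lines need not lie in $U$, so we replace them by nearby subgraphs that do.

Consider a line that is not on a ring, with the levels of its own round. A *block* is a maximal subpath of constant level. Along the line, successive blocks have successive levels. A block is *good* if its level is at least $6$ and it meets no closed bad face. By (L1), each line has only $O(1)$ blocks that are not good.

The *rim* of a good block is the union of the boundaries of all closed faces of $S$ that meet the block. It is connected, because each of these boundaries is connected, every edge of the block lies in a closed face, and distinct closed faces meet only in their boundaries. Its vertices have level at least $5$, so it avoids the rings. It also contains an edge, since if $S$ were a single vertex, all levels would be at most $1$.

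Replace each edge of the rim by a path between its ends through a bridge, with no inner vertex in $V_t$. The result is the *sleeve* of the block. It is a connected subgraph of $Y$ that has an edge, meets $V_t$, and contains every vertex of $Y$ on the block. The sleeves of successive good blocks intersect, since their rims share a face boundary.

**Claim 3.** *If two sleeves belonging to the same $t$ are close, then they come from the same $Y$ and the same round, and the levels of their blocks differ by at most $5$. In particular, a ball meets $O(1)$ sleeves belonging to $t$.*

*Proof.* For $i=1,2$, let $Y_i$, $S_i$, and $\lambda_i$ be the component, skeleton, and level function of sleeve $i$. Take a path of length less than $s$ between vertices $p_1,p_2$ of the two sleeves. Both ends lie outside $B(Q_t)$, so the path avoids $Q_t$ and stays in $G^t$.

Let $x_i=p_i$ if $p_i$ is on its rim. Otherwise, let $x_i$ be an end of a rim edge whose replacement contains $p_i$. Let $y_1,\dots,y_j$ be the vertices of the path in $V_t$, in order; there may be none. Consecutive terms of
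$$x_1,\ y_1,\dots,y_j,\ x_2$$
are equal or adjacent in the torso minus $Q_t$, and $\sum_k\mathrm{dist}(y_k,y_{k+1})<s$.

A vertex of $G_0$ with positive level lies in no vortex, so all its edges in the torso minus $Q_t$ belong to $G_0$. Since $\lambda_1(x_1)\ge5$, following the sequence and applying (L1) shows that it stays in $G_0$ and that $|\lambda_1(x_1)-\lambda_1(x_2)|\le3$. The same holds for $\lambda_2$, so
$$\lambda_1(x_2)\ge2\quad\text{and}\quad\lambda_2(x_1)\ge2.\tag{1}$$

Suppose first that $Y_1\ne Y_2$. Then $S_1$ and $S_2$ can meet only on rings.

*Case 1: The skeletons meet.* Follow $S_2$ from $x_2$ until first reaching $S_1$. This shows that $x_2$ shares a closed face of $S_1$ with a ring vertex. So $\lambda_1(x_2)\le1$, contradicting (1).

*Case 2: The skeletons are disjoint.* Let $f_1$ be the face of $S_1$ containing $S_2$, and $f_2$ the face of $S_2$ containing $S_1$. The set $\Sigma\setminus f_1$ is connected, contains $S_1$, and misses $S_2$, so it lies in $f_2$. Thus $o$ lies in $f_1$ or $f_2$. As $o$ has level $0$, this again contradicts (1).

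Hence $Y_1=Y_2$. If the rounds differ, number them so that round 1 is not an ancestor of round 2 in the recursion. The lines of round 2 then avoid the open region split in round 1, so $\lambda_1$ vanishes on them. Since $x_2$ shares a closed face with a vertex of such a line, $\lambda_1(x_2)\le1$, contradicting (1).

Finally, the level of each $x_i$ is within $1$ of that of its block, which gives the bound $5$. ∎

#### The tree

For a vortex bag $X_k$, let $\tau_k$ be the triangle on the ring edge leaving $w_k$. Assign each bridge to one triangle as follows. If its attachments lie in a bag $X_k$, assign it to $\tau_k$. Otherwise, they span a vertex, an edge, or a facial triangle of $S$, and we assign it to a triangle having all of them as corners. The bridges assigned to any one triangle have $O(1)$ attachments altogether.

We recursively define a tree $T(t,F)$ for every subgraph $F\subseteq U\cap G^t$ that contains each component of $U_t$ it meets. Start with any binary tree whose leaves are the components $Y$ of $U_t$ in $F$ and the remaining edges of $F$. Then attach subtrees below each $Y$:

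* If $Y$ misses $V_t$, it lies in $G^{t'}$ for a child $t'$. Attach $T(t',Y)$.
* Otherwise, attach the tree of regions of $(t,Y)$. Below each triangle, attach a binary tree whose leaves are the bridges assigned to it, if any. A bridge $F'$ that is not an edge inside $V_t$ lies in $G^{t'}$ for a child $t'$; attach $T(t',F')$ below it.

Let $T=T(t_0,U)$, where $t_0$ is the root of the tree decomposition.

A node *separates* two edges if exactly one of them lies below it. Every node $y$ that is not a region has a set $Z(y)$ of $O(1)$ vertices such that:

$(**)$ The node $y$ separates no two adjacent edges of $U$ that avoid $B(Z(y))$.

For a node in the initial binary tree of $T(t,F)$, take $Z(y)=Q_t$ and use $(*)$. For a node in the binary tree below a triangle, take $Q_t$ together with the attachments of the bridges assigned to that triangle.

#### Connectors

*Proof of Lemma 4.4.* Fix a marking with $m$ cells. The *border nodes* of a cell $C$ are its top node and the marked nodes whose parents lie in $C$. Counted over all cells, there are at most $2m$. For each border node $y$ of $C$ that is not a region, put $Z(y)$ into $Z_C$.

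Say that $C$ is *active* at $(t,Y)$ if one of its border nodes is a region of $(t,Y)$. In that case, let $\Delta_C$ be the set of triangles of $(t,Y)$ that lie in $C$. This set is obtained from one region by removing subregions that are border nodes of $C$. Split $\partial\Delta_C$ into maximal subpaths of lines, called *segments*. By (R), there are $O(m)$ segments altogether. Each edge of a triangulation lies in at most two of them.

Call $t$ *used* if some cell is active at some $(t,Y)$. At most $m$ nodes $t$ are used. For each used $t'$ that has a used proper ancestor, let $t$ be the nearest one, and *forbid* all good blocks of $t$ whose sleeves meet $B(Q_{t'})$. By Claim 3, $O(m)$ blocks are forbidden.

Whenever $C$ is active at $(t,Y)$, do the following.

1. Add $Q_t$ to $Z_C$. Also add each vortex bag $X_k$ for which exactly one of $\tau_k,\tau_{k+1}$ lies in $\Delta_C$.
2. For each segment of $C$ that is not on a ring, list the blocks of its line that it meets. *Drop* the first, the last, and those that are forbidden or not good. For each dropped block, add to $Z_C$ the centers of at most four balls covering its vertices in $Y$, using (L2).
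3. For each maximal run of blocks remaining in such a list, make the union of their sleeves a connector of $C$. If $a$ is the lowest level in the run, add to $Z_C$ one vertex from every sleeve of the same round whose block has level in $[a-5,a]$.

We verify the four properties.

**(a)** Each bag added in step 1 corresponds to an end of a segment on a ring. If a block is neither first nor last in a list, then the segment contains the edge of the line entering that block. Each block therefore has such a position in at most two lists. So $O(m)$ blocks are dropped in total, counted with multiplicity, and there are $O(m)$ connectors. Each of these contributes $O(1)$ vertices to the sets $Z_C$.

**(b)** Each block is used by at most two connectors. By Claim 3, it suffices to show that connectors $\beta_1,\beta_2$ belonging to distinct $t_1,t_2$ are not close.

If $t_1,t_2$ are incomparable, a path from $\beta_1$ to $\beta_2$ passes through $Q_{t_1}$ and then $Q_{t_2}$. Its length is at least $s/2+s/2$.

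If $t_1$ is an ancestor of $t_2$, let $t'$ be the first used node after $t_1$ on the way to $t_2$. The connector $\beta_1$ avoids $B(Q_{t'})$ and meets $V_{t_1}$, so it lies outside $G^{t'}$. The connector $\beta_2$ lies in $U_{t'}$. Every path between them passes through $Q_{t'}$, and again has length at least $s$.

**(c)** The path in $T$ from $e$ to $e'$ leaves $C$ along the tree edge between some border node $y$ and its parent. This node separates $e$ and $e'$. By $(**)$, it is a region of some $(t,Y)$, and by $(*)$, both edges lie in $Y$.

Let $\tau,\tau'$ be the triangles to which their bridges are assigned. The path in $T$ passes through $\tau$, then leaves $C$, and then passes through $\tau'$. So $\tau\in\Delta_C$ and $\tau'\notin\Delta_C$. In particular, the two bridges differ, and $v$ is an attachment of both.

Consider the triangles with corner $v$, together with the triangles $\tau_k$ for which $v\in X_k$. These include $\tau$ and $\tau'$. They are linked by two kinds of moves:

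* crossing an edge of $H$ at $v$ that is not on a ring;
* passing between $\tau_k$ and $\tau_{k+1}$, where $v\in X_k\cap X_{k+1}$.

Indeed, the triangles with corner $v$ form a cycle or a fan, and the indices $k$ form an interval. If both types occur, then $v=w_k$ for some $k$, and $\tau_k$ is of both types.

Some move therefore leaves $\Delta_C$. It cannot be of the second kind, since step 1 would then put $v$ in $Z_C$. So $v$ lies on a segment of $C$ that is not on a ring. Its block was not dropped, because $v\notin B(Z_C)$. Hence $v$ lies on a connector of $C$.

**(d)** Let $\beta,\beta'$ belong to $t,t'$. Since they intersect, $t$ and $t'$ are comparable. If $t$ is a proper ancestor of $t'$, then $\beta$ meets both $V_t$ and $U_{t'}$, so it meets $Q_{t'}\subseteq Z_{C'}$. The reverse case is symmetric.

If $t=t'$, then by Claim 3, the connectors come from the same round and use blocks whose levels differ by at most $5$. Let $a$ and $a'$ be their lowest levels, and assume by symmetry that $a\ge a'$. The levels used by $\beta'$ form an interval containing $a'\le a$ and some level that is at least $a-5$. So $\beta'$ uses a block with level in $[a-5,a]$, and by step 3 it meets $Z_C$. ∎

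### 4.3 Cutting Land

Theorem 4.3 also applies to indivisible goods on the vertices of a graph, as in the model of Bouveret et al. [2017], with separation added. One simply represents each good by a pendant edge carrying its value.

Because the constant does not depend on the edge lengths, we can also pass to a continuous limit. Let the land be any compact set $\Lambda\subseteq\mathbb R^2$, with distance given by any norm. A *plot* is a compact connected subset of $\Lambda$. Valuations are finite Borel measures, and maximin shares are defined using $s$-separated plots.

**Theorem 4.6.** *For every such land, there are $s$-separated plots giving each agent $i$ at least $\mathrm{MMS}_i^{\gamma_5n}$.*

*Proof.* Hausdorff limits of compact sets preserve connectedness and separation, and do not lose measure. Maximin partitions therefore exist. Normalize the positive shares to $1$, and fix a small $\varepsilon>0$.

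Split every part into finitely many nonempty Borel sets of diameter at most $\varepsilon$, and choose a point in each. Draw all straight segments between chosen points and put vertices at their crossings. This gives a plane graph in which the distance between two chosen points equals their distance in the norm.

Represent each part by its chosen points and the straight segments of length at most $2\varepsilon$ between them. These subgraphs are connected, and those of one agent are $(s-2\varepsilon)$-separated. At each chosen point, attach a pendant edge carrying the value of its Borel set.

Apply Theorem 4.3 with separation $s-2\varepsilon$, and remove the pendant edges. Every point of the resulting connected sets is within graph distance $\varepsilon$ of a chosen point. The sets therefore lie within $\varepsilon$ of $\Lambda$ and are $(s-6\varepsilon)$-separated in the norm. The closed $\varepsilon$-neighborhood of agent $i$'s set is worth at least $1$ to her. A convergent subsequence as $\varepsilon\to0$ gives the required plots. ∎

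## 5 Discussion

We have determined which classes of networks admit an ordinal maximin guarantee under separation. For both additive and monotone valuations, either a linear guarantee holds or none holds at all. Planar graphs separate the two cases, because only additivity allows fragments of different parts to be combined.

The constant $\gamma_h$ obtained from our proof is very large, and we have not tried to optimize it. On the other side, Elkind et al. [2021, Theorem 4.6] showed that $k\ge2n-1$ is necessary already for disjoint unions of cycles. Our results also concern existence only.

**Open Problem 5.1.** (a) What is the best constant for planar graphs? (b) Can a linear guarantee be computed efficiently without being given the agents' maximin partitions?
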